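# Prime geodesics with a prescribed winding number: all cofinite groups and the full range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count prime geodesics of norm at most $X$ and winding number $n$ on an arbitrary cusped hyperbolic orbifold of finite area. The asymptotic formula holds for all the winding numbers of Burrin and von Essen, uniformly in the optimal range $|n|=o(X^{1/2})$. We determine exactly when it has a power-saving error term. For the modular surface, where the known range was $|n|\le X^{1/8+o(1)}$, we bound the error by the $3/4$ power of the main term, up to a logarithm, for every $n$. For $|n|\ge X^{1/4}$ we obtain square-root cancellation.

## 1. Introduction

Let $\Gamma<\mathrm{PSL}_2(\mathbb R)$ be a non-cocompact lattice, possibly with torsion, and let $M=\Gamma\backslash\mathbb H$ have area $V$. Write $J(\gamma,z)=cz+d$ and $e(x)=e^{2\pi ix}$.

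A *winding form* of weight $k\in2\mathbb Z$ is a continuous function $f:\mathbb H\to\mathbb C^\times$ with $f(\gamma z)=J(\gamma,z)^kf(z)$ for $\gamma\in\Gamma$. The *winding number* $w(C)$ of an oriented closed geodesic $C$ is the degree along $C$ of the lift $g\mapsto f(gi)J(g,i)^{-k}$ to $T^1M$. This includes all the winding numbers constructed in [BvE]. For $\mathrm{PSL}_2(\mathbb Z)$ and the discriminant form, $w$ is the Rademacher symbol, that is, the linking number with the trefoil.

For each cusp $\mathfrak a$ choose a scaling matrix $\sigma_{\mathfrak a}$. Let $m_{\mathfrak a}$ be the degree of $x\mapsto(f|_k\sigma_{\mathfrak a})(x+iy)$ on $\mathbb R/\mathbb Z$, and put
$$\kappa=\frac1V\sum_{\mathfrak a}|m_{\mathfrak a}|.$$
We assume that $\kappa>0$, which is automatic if $k\neq0$. We also assume that the values of $w$ have greatest common divisor $1$, which loses no generality (§2.1).

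We say that $w$ has *holomorphic type* if $w$ or $-w$ comes from a winding form that is holomorphic on $\mathbb H$ and at the cusps. In that case $\kappa=|k|/4\pi$.

Let $\pi(X)$ count the oriented prime geodesics with $e^{\ell_C}\le X$, and let $\pi_n(X)$ count those with $w(C)=n$. Throughout, $X\ge3$ and
$$L=\log X,\qquad N=|n|,\qquad K=N+L,\qquad P=\frac{X}{n^2+L^2},$$
$$I_n(X)=\frac\kappa\pi\int_2^X\frac{dt}{n^2+\kappa^2\log^2t}\asymp P .$$
Implied constants may depend on $\Gamma$ and $f$, but not on $n$ or $X$.

### Previous results

* For the modular group, Sarnak [Sa] and Mozzochi [Mo] proved $\pi_n(X)=I_n(X)+O(X^{3/4}/L)$. This is an asymptotic formula only for $N\le X^{1/8+o(1)}$.
* Burrin and von Essen [BvE] proved $\pi_n(X)=I_n(X)+O(X^{1-\delta})$ for some $\delta\in(0,\frac14]$. They require $\Gamma$ to be a congruence, maximal arithmetic or genus zero group, and $f$ to be a particular holomorphic form. They deduced a Cauchy law and an equidistribution theorem, and asked about other groups and their non-holomorphic winding numbers.
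* For homology classes of $M$, which correspond to weight $0$, Epstein [Ep] found the leading asymptotics and Sharp [Sh] proved a uniform local limit theorem.

The first two results are proved for the count weighted by length, and we have applied partial summation. (Theorem 1.2 in the arXiv version of [BvE] instead divides the weighted main term by $L$. For fixed $n$ this differs from $I_n$ at order $X/L^3$.) Related work treats spatial equidistribution [Ke], Chebotarev laws [Ue] and low-lying geodesics [Du]. I know of no improvement of the error terms or ranges above.

### New results

**Theorem 1.** *For every $\Gamma$ and $w$ as above there is $\eta\in(0,\frac12)$ such that the following hold.*

*(a) For all $n\in\mathbb Z$,*
$$\pi_n(X)=I_n(X)+O\Big(P\,\frac{\log 2K}{K}+P^{1-\eta}\Big).$$
*In particular, $\pi_n(X)\sim\dfrac\kappa\pi\,\dfrac{X}{n^2+\kappa^2L^2}$ uniformly for $N=o(X^{1/2})$. Also $\pi_n(X)\ll P$ for all $n$, so $\pi_n(X)=0$ once $N/X^{1/2}$ is large enough.*

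*(b) If $w$ has holomorphic type, then $\pi_n(X)=I_n(X)+O(P^{1-\eta})$ for all $n$.*

*(c) Otherwise, for each fixed $n$, we have $|\pi_n(X)-I_n(X)|\gg X/L^3$ as $X\to\infty$. If the $m_{\mathfrak a}$ take both signs, then*
$$\pi_n(X)-I_n(X)\sim-\frac{4\big(\kappa^2-(k/4\pi)^2\big)}{\pi\kappa^3}\,\frac{X\log L}{L^3}.$$

By (c), the first error term in (a) is sharp. So is the range: if $N/X^{1/2}\to\alpha>0$, then $I_n(X)\to\kappa/(\pi\alpha^2)$, whereas $\pi_n(X)$ is an integer.

**Corollary 2.** *For every $\Gamma$ and $w$ as above,*
$$\sum_{n\in\mathbb Z}\Big|\frac{\pi_n(X)}{\pi(X)}-\frac1\pi\frac{\kappa L}{n^2+\kappa^2L^2}\Big|\ll\frac{\log L}{L}\qquad(X\to\infty).$$
*Hence $w(C)/(\kappa\ell_C)$ has a standard Cauchy limit law. If $\mathcal A\subset\mathbb Z$ has natural density $\alpha$, then the prime geodesics with $w(C)\in\mathcal A$ have density $\alpha$. Moreover,*
$$\sum_{e^{\ell_C}\le X}|w(C)|=\frac\kappa\pi X(L-2\log L)+O(X).$$

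This answers the question of [BvE]. Their distribution theorems always hold, and the power-saving formula holds precisely for holomorphic type.

**Theorem 3.** *For $\mathrm{PSL}_2(\mathbb Z)$ and the Rademacher symbol, where $\kappa=3/\pi$,*
$$\pi_n(X)=I_n(X)+O\big(P^{3/4}\log^{1/2}(2+P)\big)\qquad\text{for all }n\in\mathbb Z.$$
*For $N\ge X^{1/4}$ the error is also $O(P^{1/2}L^4)$. The exponent $\frac12$ cannot be lowered uniformly in this range.*

For $N\ll L$ this equals the Sarnak–Mozzochi bound, which we do not improve there. For larger $N$ it saves a factor of at least $(N/L)^{3/2}$.

The exponent $3/4$ does not depend on arithmetic. Let $s_l(\theta)$ be the spectral parameters defined in §2.2, and put
$$\mu_n(\ell)=\int_0^1\sum_{s_l(\theta)>1/2}\big(e^{s_l(\theta)\ell}+e^{(1-s_l(\theta))\ell}-2e^{\ell/2}\big)e(-n\theta)\,d\theta .$$

**Theorem 4.** *Suppose that every $m_{\mathfrak a}$ is nonzero, as is the case when $M$ has one cusp. Then for $N\le X^{1/2}$ and $\epsilon>0$,*
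$$\pi_n(X)=\int_{\log2}^L\mu_n(\ell)\frac{d\ell}\ell+O_\epsilon(P^{3/4}X^\epsilon).$$

### Methods

As in [Sa, BvE], we detect $w=n$ by Fourier inversion in the weight. In §3 we find the lowest eigenvalue without using a holomorphic form. We use the cusp truncation of Lax–Phillips and Colin de Verdière [CV], which Bruggeman applied to varying weight.

In §4 we show that a large winding number usually comes from one cusp excursion. This is the "one big jump" principle of probability; see for example [Do]. The count then depends essentially only on $X^{1/2}/N$, which lets us transfer the spectral result to the full range.

In §5 we bound the total speed of the eigenvalues as the weight varies. This gains a factor $1/N$ in the trace formula.

## 2. Preliminaries

By Shimizu's lemma, distinct horoballs $\gamma\sigma_{\mathfrak a}\{y>1\}$ are disjoint. Put $Y(z)=\operatorname{Im}\sigma_{\mathfrak a}^{-1}\gamma^{-1}z$ in such a horoball, and $Y=1$ elsewhere. Then $Y$ is $\Gamma$-invariant and $\log Y$ is $1$-Lipschitz.

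### 2.1. The winding one-form

Let $\phi$ and $\phi_{\mathfrak a}$ be continuous arguments of $f$ and $f|_k\sigma_{\mathfrak a}$. For $\gamma$ in the preimage of $\Gamma$ in $\mathrm{SL}_2(\mathbb R)$, define $S(\gamma)\in\mathbb Z$ by
$$\phi(\gamma z)=\phi(z)+k\arg J(\gamma,z)+2\pi S(\gamma),\qquad\arg\in(-\pi,\pi].$$
Adding a continuous invariant real function to $\phi$ changes none of $w$, $S$, $m_{\mathfrak a}$. By a partition of unity we may therefore assume that $\phi$ is smooth and that $\phi_{\mathfrak a}=2\pi m_{\mathfrak a}x$ for $y\ge2$.

Since $g^*(dx/y)=dx/y+2\,d\arg J(g,z)$, the form
$$A=d\phi-\frac k2\frac{dx}y$$
is $\Gamma$-invariant. In the cusp $\mathfrak a$ it equals $(2\pi m_{\mathfrak a}-k/2y)\,dx$ for $y\ge2$. Thus $|A|\ll Y$, and $|A|$ is bounded outside the horoballs with $m_{\mathfrak a}\ne0$. Stokes' theorem gives
$$\sum_{\mathfrak a}m_{\mathfrak a}=\frac{kV}{4\pi}.\tag{1}$$

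Let $\gamma=g\,\mathrm{diag}(e^{\ell/2},e^{-\ell/2})g^{-1}$ represent $C$, and let $z=gi$. Pulling $A$ back to the imaginary axis gives
$$2\pi w(C)=\int_CA=\phi(\gamma z)-\phi(z)-k\big[\arg J(g,ie^\ell)-\arg J(g,i)\big].\tag{2}$$
The bracket is an argument of $J(\gamma,z)$ and lies in $[-\frac\pi2,\frac\pi2]$. Hence $w(C)=S(\gamma)$ when $\operatorname{tr}\gamma>2$.

Conjugate so that $\sigma_{\mathfrak a}=1$, and let $Tz=z+1$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$ and trace $t$, we have $S(-\gamma)=S(\gamma)+k/2$. Therefore
$$S(T^j\gamma T^{j'})=S(\gamma)+(j+j')m_{\mathfrak a},\qquad w(\gamma)=S(\gamma)+\tfrac k2\mathbf 1_{t<0}\quad\text{if }|t|>2.\tag{3}$$
Letting $j\to\pm\infty$ shows that $w$ determines $m_{\mathfrak a}$, $S$ and $k$. It also shows that a common divisor $g_0$ of the values of $w$ divides $S$ and $k/2$. Then $f^{1/g_0}$ is a winding form with winding number $w/g_0$. This justifies our normalization.

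### 2.2. Twisted Laplacians

The function $\chi_\theta=e(\theta S)$ is a multiplier system of every weight $r\equiv k\theta\pmod 2$. Put $q=\max(1,|k|/2)$ and write
$$\theta=j/q+\tau,\qquad|\tau|\le\frac1{2q},\qquad r=k\tau\in[-1,1].$$
Then $\chi_{j/q}$ is a character of $\Gamma$. Multiplication by $e^{-i\tau\phi}$ identifies the Laplacian of weight $r$ and multiplier $\chi_\theta$ with the operator
$$\Delta_\theta=\nabla^*\nabla-r^2/4,\qquad\nabla=d+i\tau A,$$
on $L^2(M,\chi_{j/q})$. In the cusp $\mathfrak a$, for $y\geq 2$, the operator $\nabla_x$ acts on the Fourier modes by
$$i(2\pi\xi-r/2y),\qquad\xi\in\theta m_{\mathfrak a}+\mathbb Z.\tag{4}$$

Write the eigenvalues as $\lambda_l(\theta)=s_l(\theta)(1-s_l(\theta))$. The Maass operator identities [BvE, §3.4] give $\lambda_l\ge\frac{|r|}2(1-\frac{|r|}2)$. For an eigenfunction $u$ with eigenvalue $\lambda$, they also give
$$\|2y\nabla_{\bar z}u\|^2=\big(\lambda-\tfrac r2(1-\tfrac r2)\big)\|u\|^2.\tag{5}$$

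Let $\Sigma\subset\mathbb R/\mathbb Z$ be the finite set of $\theta$ such that $\theta m_{\mathfrak a}\in\mathbb Z$ for some $m_{\mathfrak a}\neq0$. Put $\varrho=\operatorname{dist}(\theta,\Sigma)$. We use the following weakened form of [BvE, Theorems 2.3 and 7.2]. Uniformly for $\theta\notin\Sigma$, the number of $s_l(\theta)>\frac12$ is $O(\log(2/\varrho))$, and
$$\sum_{e^{\ell_C}\le X}e(\theta w(C))=\sum_{s_l(\theta)>1/2}\int_{\log2}^Le^{s_l(\theta)\ell}\frac{d\ell}\ell+O\big(X^{4/5}\log(2/\varrho)\big).\tag{6}$$

## 3. The lowest eigenvalue

**Lemma 5.** *The eigenvalues of $\Delta_\theta$ are bounded away from $0$ when $\theta$ is bounded away from $\mathbb Z$. All eigenvalues except the lowest, counted with multiplicity, are bounded away from $0$ uniformly in $\theta$.*

*Proof.* Take a sequence of unit eigenfunctions $u$ whose eigenvalues tend to $0$. Pass to a subsequence on which $j$ is fixed and $\tau$ converges. The lower bound for $\lambda_l$ forces $r\to0$, so $\|\nabla u\|\to0$.

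We have $\big|d|u|\big|\le|\nabla u|$, so the spectral gap of $M$ gives $|u|\to V^{-1/2}$ in $L^2(M)$. Thus no mass escapes into the cusps. By Rellich's theorem, a subsequence converges in $L^2$ to a unit vector satisfying $du+i\tau Au=0$ for the limiting $\tau$.

Integrating this equation along closed geodesics and using (2), we get $e(\theta w(C))=1$ for every $C$. So the limiting $\theta$ is an integer, and the limiting function is constant. Two mutually orthogonal sequences cannot both have nonzero constant limits. Both assertions follow. ∎

Put $\beta=2\pi\kappa$.

**Proposition 6.** *There is a function $p$, holomorphic near $(0,0)\in\mathbb C^2$, such that for small $\theta>0$ the lowest eigenvalue of $\Delta_{\pm\theta}$ is $\varepsilon(1-\varepsilon)$, where*
$$\varepsilon(\theta)=\theta\,p\big(\theta,\theta\log\tfrac1\theta\big)=\beta\theta+b_1\theta^2\log\tfrac1\theta+b_0\theta^2+O(\theta^3\log^2\theta)$$
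*and $b_1=2\beta^2-k^2/2$. If $w$ has holomorphic type, then $\varepsilon(\theta)=\beta\theta$. Conversely, if $b_1=b_0=0$, then $w$ has holomorphic type.*

*Proof.* Complex conjugation exchanges $\theta$ and $-\theta$, so we consider $\theta>0$.

*Step 1: truncation.* Let $M_2$ be $M$ with its cusps cut off at height $2$. Its area is $V_2=V-\sum_{\mathfrak a}\frac12$. Write $u_{\mathfrak a}(y)$ for the constant term of $u$ at $\mathfrak a$.

Let $\mathcal V$ consist of the functions obtained from $H^1(M)$ by deleting the constant terms above height $2$. Derivatives are taken separately on the two sides of the cuts, and $u_{\mathfrak a}(2)$ denotes the value from below. For parameters $\nu=(\nu_{\mathfrak a})$, consider the form
$$\|du+i\theta Au\|^2+\sum_{\mathfrak a}\nu_{\mathfrak a}|u_{\mathfrak a}(2)|^2\qquad(u\in\mathcal V).$$

Only nonconstant modes occur above height $2$, so $\|Yu\|\ll\|du\|+\|u\|$ on $\mathcal V$. Hence $\mathcal V$ embeds compactly in $L^2$, and our form is a polynomial in $(\theta,\nu)$ whose coefficients are bounded forms on $\mathcal V$.

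At $(\theta,\nu)=0$ the eigenvalue $0$ is simple, with eigenfunction $\mathbf 1_{M_2}$. Analytic perturbation theory [Ka, Ch. VII] extends these to a holomorphic eigenvalue $\Lambda(\theta,\nu)$ and a holomorphic eigenfunction $u(\theta,\nu)\in\mathcal V$. The first variation formula gives
$$\Lambda(\theta,\nu)=V_2^{-1}\sum_{\mathfrak a}\nu_{\mathfrak a}+O(|\theta|^2+|\nu|^2).\tag{7}$$

*Step 2: matching.* By (4), the constant term of an eigenfunction with eigenvalue $\varepsilon(1-\varepsilon)$ satisfies, for $y\ge2$,
$$W''=\Big(4\pi^2m_{\mathfrak a}^2\theta^2-\frac{2\pi km_{\mathfrak a}\theta^2}{y}-\frac{\varepsilon(1-\varepsilon)}{y^2}\Big)W.\tag{8}$$
If $m_{\mathfrak a}=0$, the square-integrable solution is $W_{\mathfrak a}=y^\varepsilon$. Otherwise it is $W_{\mathfrak a}=e^{-\zeta/2}\zeta^\varepsilon U(a,b,\zeta)$, where $U$ is Kummer's function and
$$\zeta=4\pi|m_{\mathfrak a}|\theta y,\qquad a=\varepsilon-\tfrac12k\theta\operatorname{sgn}m_{\mathfrak a},\qquad b=2\varepsilon.$$
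Suppose that
$$\nu_{\mathfrak a}=-W_{\mathfrak a}'(2)/W_{\mathfrak a}(2),\qquad\Lambda(\theta,\nu)=\varepsilon(1-\varepsilon)+k^2\theta^2/4.\tag{9}$$
Restore to $u(\theta,\nu)$ the constant terms $u_{\mathfrak a}(2)W_{\mathfrak a}(y)/W_{\mathfrak a}(2)$. Integration by parts in $y$ shows that the result $u_\theta$ is an $L^2$ eigenfunction of $\Delta_\theta$ with eigenvalue $\varepsilon(1-\varepsilon)$.

*Step 3: solving (9).* We use the identity
$$U(a,b,\zeta)=\frac{\Gamma(1-b)}{\Gamma(a-b+1)}{}_1F_1(a;b;\zeta)+\frac{\Gamma(b-1)}{\Gamma(a)}\zeta^{1-b}\,{}_1F_1(a-b+1;2-b;\zeta).$$
Set $\varepsilon=\theta p$ and $v=\theta\log(1/\theta)$. At $y=2$ we have $\zeta^{-b}=e^{2pv}(8\pi|m_{\mathfrak a}|)^{-2p\theta}$.

Now treat $(\theta,v,p)$ as independent variables near $(0,0,\beta)$. In this step, $O(\theta)$ means $\theta$ times a holomorphic function of them. The ratio $a/b$ is a holomorphic function of $p$ alone, and $\Gamma(b-1)/\Gamma(a)=-a/b+O(\theta)$. Hence
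$$U=1+O(\theta),\qquad\partial_\zeta U=\frac ab(1-e^{2pv})+O(\theta).$$
It follows that, for every cusp,
$$\frac{\nu_{\mathfrak a}}\theta=2\pi|m_{\mathfrak a}|-\frac p2+2\pi\Big(|m_{\mathfrak a}|p-\frac{km_{\mathfrak a}}2\Big)\frac{e^{2pv}-1}p+O(\theta).$$
By (1) and (7), the second equation in (9) becomes
$$p=\beta+\Big(\beta p-\frac{k^2}4\Big)\frac{e^{2pv}-1}p+O(\theta).$$
The implicit function theorem gives a holomorphic solution $p(\theta,v)$, real for real arguments, with $p(0,0)=\beta$ and $\partial_vp(0,0)=b_1$. The resulting eigenvalue tends to $0$, so it is the lowest by Lemma 5.

*Step 4: holomorphic type.* If $f$ is holomorphic on $\mathbb H$ and at the cusps, then $\beta=k/2$ by (1). As in [Sa, BvE], $y^{k\theta/2}f^\theta$ is an $L^2$ eigenfunction of weight $k\theta$, with $\varepsilon=k\theta/2$.

Conversely, let $b_1=b_0=0$. Then $\beta=|k|/2$. By (1), after replacing $f$ by $1/f$ if necessary, we have $k>0$ and all $m_{\mathfrak a}\ge0$. Since $u_\theta\to1$ on $M_2$, the proof of Lemma 5 shows that $\|u_\theta\|$ stays bounded. Thus (5) gives $\|y\nabla_{\bar z}u_\theta\|=o(\theta)$.

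Since $\nu/\theta$ converges, $(u(\theta,\nu)-\mathbf 1_{M_2})/\theta$ converges in $\mathcal V$. By (8) and the initial data at $y=2$, the constant terms of $(u_\theta-1)/\theta$ converge in $C^1_{\rm loc}[2,\infty)$. So $(u_\theta-1)/\theta$ has a limit $\dot u$ in $H^1_{\rm loc}(M)$, and $\dot u-\dot u_{\mathfrak a}$ is square-integrable in each cusp.

In the limit, $\partial_{\bar z}\dot u+iA(\partial_{\bar z})=0$. Equivalently,
$$G=\dot u+i\phi-\tfrac k2\log y$$
is holomorphic. Then $e^G$ is a holomorphic winding form with winding number $w$. At $\mathfrak a$, the function $\log(e^G|_k\sigma_{\mathfrak a})-2\pi im_{\mathfrak a}z$ is holomorphic and periodic, with square-integrable nonconstant part. It is therefore bounded as $y\to\infty$, so $e^G$ has order $m_{\mathfrak a}\ge0$ there. ∎

**Proposition 7.** *There is $\delta\in(0,\frac15]$ such that, for all $n$,*
$$\pi_n(X)=I_n(X)+O\Big(\frac{X\log2K}{K^3}+X^{1-\delta}\Big).\tag{10}$$
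*The first error term can be omitted for holomorphic type. Moreover, Theorem 1(c) holds.*

*Proof.* Let $\omega$ be a smooth even cutoff with small support, equal to $1$ near $0$. Integrate (6) against $e(-n\theta)$, and use Lemma 5 together with
$$\int_{\mathbb R}e^{-\ell\beta|\theta|}e(-n\theta)\,d\theta=\frac1\pi\frac{\kappa\ell}{n^2+\kappa^2\ell^2}.$$
The range $\ell<L/2$ contributes $O(X^{1/2})$, so
$$\pi_n(X)-I_n(X)=\int_{L/2}^L\widehat E_\ell(n)\,e^\ell\frac{d\ell}\ell+O(X^{1-\delta}),$$
where $E_\ell(\theta)=\omega(\theta)\big(e^{-\ell\varepsilon(|\theta|)}-e^{-\ell\beta|\theta|}\big)$. For holomorphic type, $E_\ell=0$.

In general, Proposition 6 gives $\partial_\theta^j(\varepsilon-\beta\theta)\ll_j\theta^{2-j}\log(1/\theta)$. Hence
$$E_\ell^{(j)}(\theta)\ll\ell|\theta|^{2-j}\log(1/|\theta|)\,e^{-\ell\beta|\theta|/2}\qquad(0\le j\le4).$$
Take a smooth dyadic partition of unity, and integrate by parts zero or four times. The piece $|\theta|\asymp\vartheta$ contributes $O\big(L\vartheta^3\log(1/\vartheta)(1+K\vartheta)^{-4}\big)$ to $\widehat E_\ell(n)$. The sum over $\vartheta$ is $O(LK^{-3}\log2K)$, which proves (10).

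For fixed $n$, rescale $\theta$ by $\ell$ and use dominated convergence. As $\ell\to\infty$,
$$\widehat E_\ell(n)\sim\begin{cases}-4b_1\beta^{-3}\ell^{-2}\log\ell&\text{if }b_1\ne0,\\-4b_0\beta^{-3}\ell^{-2}&\text{if }b_1=0\ne b_0.\end{cases}$$
By (1), $b_1\ne0$ exactly when the $m_{\mathfrak a}$ take both signs. Theorem 1(c) now follows from Proposition 6. ∎

## 4. Large winding numbers

Fix a cusp with $m=m_{\mathfrak a}\ne0$ and conjugate as in (3). A *coset* will mean a double coset $\langle T\rangle\gamma\langle T\rangle$ with $c>0$. The quantities
$$D(\gamma)=S(\gamma)-\frac{mt}c,\qquad H(\gamma)=1+\int_{c^{-2}}^1Y\Big(-\frac dc+iy\Big)\frac{dy}y$$
depend only on the coset. The first is a generalized Dedekind sum.

**Lemma 8.** *There are at most $Q^2$ cosets with $c\le Q$, and*
$$\sum_{c\le Q}H\ll Q^2\log^2(2+Q).$$
*Also $D\ll H$, and $Y(-d/c+iy)\le H$ for $c^{-2}\le y\le1$.*

*Proof.* Write the Euclidean diameter of a horoball other than $\{y>1\}$ as $c^{-2}$, so that $c\ge1$. By disjointness, the base points of those with $c\le Q$ are $Q^{-2}$-separated. There are therefore at most $Q^2$ of them modulo $T$. Distinct cosets give distinct horoballs $\gamma^{-1}\{y>1\}$ modulo $T$, based at $-d/c$. This proves the first claim.

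The horizontal line at height $y\le1$ meets only horoballs with $c\le y^{-1/2}$. Each contributes at most $\pi/c^2$ to $\int Y\,dx$. Hence $\int_0^1Y(x+iy)\,dx\ll\log(2/y)$. For $Q^{-2}\le y\le1$, separation and the Lipschitz property of $\log Y$ give
$$\sum_{c\le Q}Y(-d/c+iy)\ll Q^2\int_0^1Y(x+iy)\,dx\ll Q^2\log(2/y).$$
Integrating against $dy/y$ proves the second claim.

Since $\gamma(-d/c+ic^{-2})=a/c+i$, we have
$$2\pi S(\gamma)=\phi(a/c+i)-\phi(-d/c+ic^{-2})-k\pi/2.$$
Now $\phi(x+i)=2\pi mx+O(1)$, and $d\phi=A$ along vertical lines. Thus $D\ll H$. The last claim follows from $Y(-d/c+i)=1$ and $|y\,\partial_yY|\le Y$. ∎

For $n\ne0$ put
$$R=X^{1/2}/N,\qquad n_{\mathfrak a}=n-\tfrac k2\mathbf 1_{m_{\mathfrak a}n<0}.$$
Call a coset at $\mathfrak a$ *admissible* if $S\equiv n_{\mathfrak a}\pmod{m_{\mathfrak a}}$. Let $\pi_n^*(X)$ be defined like $\pi_n(X)$, but including non-primitive geodesics.

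**Proposition 9.** *For all $n$,*
$$\pi_n^*(X)\ll\frac{XL^2}{1+n^2},\qquad\pi_n^*(X)-\pi_n(X)\ll\frac{X^{1/2}L^3}{1+n^2}.\tag{11}$$
*There are $C_0,\epsilon_0>0$ such that the following holds for $N\ge C_0L$ and $1\le B\le\epsilon_0N$. Up to an error $O(R^2L^4/B)$, the number $\pi_n(X)$ equals the number of admissible cosets, at all cusps with $m_{\mathfrak a}\neq0$, satisfying*
$$H\le B,\qquad c\,|n_{\mathfrak a}-D|\le|m_{\mathfrak a}|(X^{1/2}+X^{-1/2}).\tag{12}$$

*Proof.* A *marking* of a closed geodesic is a $\Gamma$-orbit of pairs $(\gamma,\mathcal B)$, where $\gamma$ represents the geodesic and $\mathcal B$ is a horoball with $m_{\mathfrak a}\neq0$. Moving $\mathcal B$ to $\{y>1\}$ identifies a marking with a $\langle T\rangle$-conjugacy class.

The $\langle T\rangle$-conjugacy classes within a coset are represented by the $T^j\gamma$. By (3), at most two of them have $w=n$. The norm is at most $X$ exactly when $|t|\le X^{1/2}+X^{-1/2}$.

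*Existence of a high excursion.* Let $N\ge C_0L$, and let $C$ be counted by $\pi_n^*(X)$. By (2), $\max_C|A|\ge2\pi N/L$. So $C$ reaches height $\gg N/L$ in a cusp with $m_{\mathfrak a}\ne0$. The axis of $\gamma$ has radius less than $|t|/2c$, so the corresponding marking has
$$c\ll RL.\tag{13}$$
Lemma 8 now gives the first bound in (11). For $N<C_0L$ that bound follows from the prime geodesic theorem. The second bound follows by summing the first over $j$-th powers with $j\mid n$ and $2\le j\ll L$.

*Good markings.* Call a marking *good* if $H\le B$. If such a marking has $w=n$, then $mt/c=n+O(B)$. For small $\epsilon_0$, the trace $t$ therefore has the sign of $mn$, and
$$S=n_{\mathfrak a},\qquad|t|=c\,|n_{\mathfrak a}-D|/|m|\asymp cN.$$
Conversely, an admissible coset with $H\le B$ contains exactly one class with $S=n_{\mathfrak a}$. This class is hyperbolic and has $w=n$. Thus (12) counts the good markings of the geodesics counted by $\pi_n^*(X)$.

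By (13), Lemma 8 and Markov's inequality, only $O(R^2L^4/B)$ of these geodesics have no good marking. The non-primitive ones fit in the same error, because (11) shows that $\pi_n^*(X)=0$ unless $N\ll X^{1/2}L$.

*Uniqueness.* It remains to show that each of these geodesics has at most one good marking. Let $\gamma$ be one. Its axis has radius $\asymp N$. Its repelling and attracting endpoints lie within $O(c^{-2}/N)$ of $-d/c$ and $a/c$ respectively. For large $C_0$, the points of the ascending branch with $c^{-2}\le y\le1$ therefore satisfy $|x+d/c|\le y$.

Let $z_0$ be the point of that branch at height $c^{-2}$. Then $\frac12\le\operatorname{Im}\gamma z_0\le1$ and $|\gamma z_0-a/c|\le1$, so $\gamma z_0$ lies on the descending branch. The period $[z_0,\gamma z_0]$ thus consists of three arcs:

* an ascending arc, on which $Y\le3B$ by Lemma 8;
* the arc inside $\{y>1\}$;
* a descending arc with $\frac12\le y\le1$, on which $Y\le2$.

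A good marking $(\gamma,\mathcal B')$ supplies a point of the axis in $\mathcal B'$ with $Y\gg N$. Translate this point into $[z_0,\gamma z_0]$ by a power of $\gamma$. For small $\epsilon_0$ it must lie in $\{y>1\}$. Hence $\gamma^j\mathcal B'=\{y>1\}$ for some $j$, and the two markings coincide. ∎

**Proof of Theorem 1(a), (b).** We may assume that $X$ is large. For $N\le X^{\delta/4}$ the claims follow from Proposition 7, since then $X^{1-\delta}\ll P^{1-\delta/2}$.

Let $\mathcal N(R)$ be the number of admissible cosets with $c\le|m_{\mathfrak a}|R$, summed over the cusps with $m_{\mathfrak a}\ne0$. Then $\mathcal N(R)\ll R^2$. The function $\mathcal N$ depends on $n$ only through its sign and its residues modulo the nonzero $m_{\mathfrak a}$. In particular, there are only finitely many such functions.

Take $B=N^{1/2}$ in Proposition 9, and remove the condition $H\le B$ by Lemma 8. For $C_0L\le N\le X$ we obtain
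$$\mathcal N\big(R(1-C_1N^{-1/2})\big)-O(\mathcal E)\le\pi_n(X)\le\mathcal N\big(R(1+C_1N^{-1/2})\big)+O(\mathcal E),\tag{14}$$
where $C_1$ is a constant and $\mathcal E=R^2L^4N^{-1/2}$.

We first use (14) to evaluate $\mathcal N$. Given a large $R_1$, choose $n'$ with the same sign and residues as $n$, and with $N'=|n'|\asymp R_1^{\delta/2}$. Define $X_\pm$ by
$$\frac{X_\pm^{1/2}}{N'}\big(1\pm C_1N'^{-1/2}\big)=R_1.$$
Then $X_\pm\ge R_1^2$, so $X_\pm^{1-\delta}\ll R_1^{2-\delta}$. Proposition 7 gives $\pi_{n'}(X_\pm)=\frac\kappa\pi R_1^2+O(R_1^{2-\delta/5})$. Applying (14) to the two pairs $(n',X_\pm)$, we get
$$\mathcal N(R_1)=\frac\kappa\pi R_1^2+O(R_1^{2-\delta/5}).\tag{15}$$
After enlarging the implied constant, this holds for all $R_1\ge\frac12$.

Now let $X^{\delta/4}\le N\le X^{1/2}$. Then $P\asymp R^2$ and $I_n(X)=\frac\kappa\pi R^2(1+O(X^{-\delta/4}))$. Inserting (15) into (14) gives $\pi_n(X)=I_n(X)+O(P^{1-\delta/10})$.

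For $X^{1/2}<N\le X$, (14) gives $\pi_n(X)\ll P\le1$. For $N>X$, (11) gives $\pi_n(X)=0$. So we may take $\eta=\delta/10$.

Finally, splitting the integral defining $I_n$ at $X^{1/2}$ gives
$$I_n(X)=\frac\kappa\pi\frac X{n^2+\kappa^2L^2}+O\Big(\frac{XL}{K^4}+\frac{X^{1/2}}{1+n^2}\Big),\tag{16}$$
which yields the stated asymptotic formula. ∎

**Proof of Corollary 2.** Summed over $n$, the errors in Theorem 1(a) and (16) total $O(XL^{-2}\log L)$. Since $\pi(X)=X/L+O(X/L^2)$, the first assertion follows.

The Cauchy law follows because $\ell_C/L\to1$ in probability. The density statement follows by partial summation.

For the last assertion, multiply by $N$ and sum over $N\ll X^{1/2}$. The errors total $O(X)$, and the main term is $\frac\kappa\pi X\log(X/L^2)+O(X)$. ∎

## 5. The exponent 3/4

In this section every $m_{\mathfrak a}$ is nonzero. Cut $\mathbb R/\mathbb Z$ at $\Sigma$ and at the points $(j+\frac12)/q$. This leaves finitely many open intervals. By (4), in every cusp,
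$$\int_0^1|\nabla u|^2dx\ge\varrho^2y^2\int_0^1|u|^2dx\qquad(y\ge1/\varrho).\tag{17}$$
On each interval, the form domain of $\Delta_\theta$ is therefore the fixed space $\{u:du,\,Yu\in L^2\}$, and the resolvent is compact. The form is polynomial in $\theta$. By the Kato–Rellich theorem [Ka, Ch. VII], we may label the eigenvalues $\lambda_l(\theta)$ and an orthonormal eigenbasis $u_l$ analytically on each interval.

**Lemma 10.** *For $Q\ge2$,*
$$\#\{l:\lambda_l\le Q^2\}\ll Q^2\log(2/\varrho),\qquad\sum_{\lambda_l\le Q^2}|\lambda_l'(\theta)|\ll Q^3(\log Q+1/\varrho).$$

*Proof.* Let $\Upsilon$ be either $1$ or $Y$, so that $|d\Upsilon|\le\Upsilon$. Let $u=u_l$ with $\lambda_l\le Q^2$. Test the eigenvalue equation against $\Upsilon u$, first replacing $\Upsilon$ by a bounded truncation. This gives
$$\int\Upsilon|\nabla u|^2\le(Q^2+\tfrac14)\int\Upsilon|u|^2+\int\Upsilon|u||\nabla u|,$$
and hence
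$$\int\Upsilon|\nabla u|^2\ll Q^2\int\Upsilon|u|^2.\tag{18}$$
By (17) and (18), at least half of $\int\Upsilon|u|^2$ comes from the region $Y\le Y_1=C_2Q/\varrho$, for a large constant $C_2$.

The heat kernel of $\nabla^*\nabla$ is dominated by the scalar heat kernel of $M$ [HSU]. At time $Q^{-2}$ the latter is $O(Q^2+QY(z))$ on the diagonal, by the local Weyl bound [Iw, Proposition 7.2]. Thus $\sum_{\lambda_l\le Q^2}|u_l(z)|^2\ll Q^2+QY(z)$, and
$$\sum_{\lambda_l\le Q^2}\int\Upsilon|u_l|^2\ll\int_{Y\le Y_1}\Upsilon\,(Q^2+QY).$$
For $\Upsilon=1$ this is $O(Q^2+Q\log Y_1)$, which proves the first bound. For $\Upsilon=Y$ it is
$$O(Q^2\log Y_1+QY_1)=O\big(Q^2(\log Q+1/\varrho)\big).$$
Finally, by first variation, Cauchy–Schwarz and (18),
$$\lambda_l'=2\operatorname{Re}\langle\nabla u_l,iAu_l\rangle-k^2\tau/2\ll Q\int Y|u_l|^2.$$
Summing over $l$ proves the second bound. ∎

Fix $\ell_0>0$ smaller than $\log2$ and than every $\ell_C$.

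**Proposition 11.** *Let $L\le Z\le X$ and $N\le X^{1/2}$. Let $\psi$ be smooth and supported in $[\ell_0/2,L+2]$, with $\|\psi^{(j)}\|_1\ll Z^{j-1}$ for $1\le j\le5$. Then*
$$\sum_{\substack{C\text{ prime},\ j\ge1\\ jw(C)=n}}\frac{\psi(j\ell_C)}j=\int\psi(\ell)\mu_n(\ell)\frac{d\ell}\ell+O(ZLP^{1/2}).$$

*Proof.* Put
$$g(\ell)=\frac{2\sinh(|\ell|/2)}{|\ell|}\psi(|\ell|),\qquad h(t)=\int_{\mathbb R} g(\ell)e^{it\ell}d\ell.$$
For $\theta\notin\Sigma$ no cusp is singular. Also $|r|\le1$, and $g$ vanishes near $0$. The trace formula [He, pp. 412–413] therefore reads
$$\sum_lh\big(\sqrt{\lambda_l-1/4}\big)=\sum_{C,j}\frac{\psi(j\ell_C)}je(j\theta w(C))+\int_{\mathbb R}g(\ell)\,\Xi_\theta(\ell)\,d\ell.$$
Here $\Xi_\theta$ collects the identity, elliptic and parabolic terms. It is a finite linear combination of
$$\frac d{d\ell}\frac{\cosh(r\ell/2)}{\sinh(\ell/2)}\qquad\text{and}\qquad e^{(r-1)\ell/2}\frac{e^\ell-e^{2i\vartheta}}{\cosh\ell-\cos2\vartheta},$$
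where $\vartheta$ is $0$ or an elliptic angle. The coefficients are constant multiples of $1$, of $\chi_\theta(\gamma)e^{i(r-1)\vartheta}$, or of $\frac12-\{\theta m_{\mathfrak a}\}$. On each of our intervals, $\Xi_\theta\ll1$ and $\partial_\theta\Xi_\theta\ll|\ell|$ for $|\ell|\ge\ell_0/2$.

For $\lambda=s(1-s)\ge0$ define
$$F(\lambda)=h\big(\sqrt{\lambda-1/4}\big)-\mathbf 1_{\lambda<1/4}\int\psi(\ell)\big(e^{s\ell}+e^{(1-s)\ell}-2e^{\ell/2}\big)\frac{d\ell}\ell.$$
We must bound the $n$-th Fourier coefficient of
$$E(\theta)=\sum_lF(\lambda_l(\theta))-\int g\,\Xi_\theta.$$

For $\lambda\le\frac14$,
$$F(\lambda)=2\int\psi(\ell)\Big(e^{\ell/2}-e^{-\ell/2}\cosh\big(\ell\sqrt{1/4-\lambda}\big)\Big)\frac{d\ell}\ell.$$
For real $t$, we have $|h(t)|\le\|g\|_1$ and $|h'(t)/t|\le\|\ell^2g\|_1$. So $F$ is Lipschitz on $[0,\infty)$, with $F\ll X^{1/2}/L$ and $F'\ll LX^{1/2}$.

For $1\le j\le5$ we have $\|g^{(j)}\|_1\ll X^{1/2}Z^{j-1}/L$ and $\|(\ell g)^{(j)}\|_1\ll X^{1/2}Z^{j-1}$. Integrating by parts once or five times gives, for $\lambda=Q^2\ge4$,
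$$F(\lambda)\ll\frac{X^{1/2}}{LQ}\Big(1+\frac QZ\Big)^{-4},\qquad F'(\lambda)\ll\frac{X^{1/2}}{Q^2}\Big(1+\frac QZ\Big)^{-4}.$$
Sum dyadically using Lemma 10. We find that $E$ is locally absolutely continuous on each interval, with
$$E\ll\frac{ZX^{1/2}}L\log\frac2\varrho,\qquad E'\ll ZX^{1/2}\Big(L+\frac1\varrho\Big).$$

If $N\le L$, integrate the first bound to get $O(ZP^{1/2})$. If $N>L$, use the first bound where $\varrho<1/N$, and integrate by parts once on the remaining intervals. Including the boundary terms, the total is $O(ZX^{1/2}L/N)=O(ZLP^{1/2})$. ∎

Apply Proposition 11 to two cutoffs with values in $[0,1]$. The first equals $1$ on $[\ell_0,L]$ and vanishes beyond $L+1/Z$. The second equals $1$ on $[\ell_0,L-1/Z]$ and vanishes beyond $L$. Remove the iterates by (11). For large $X$ and $N\le X^{1/2}$, positivity gives
$$\pi_n(X)=\int_{\log2}^L\mu_n(\ell)\frac{d\ell}\ell+O\Big((ZL+L^4)P^{1/2}+\frac1{ZL}\sup_{|\ell-L|\le1}|\mu_n(\ell)|\Big).\tag{19}$$

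**Proof of Theorem 4.** Let $0<\epsilon<1$ and $|\ell_1-L|\le1$. Choose $\omega\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil1/\epsilon\rceil$. Apply Proposition 11 with $Z=X^\epsilon$ and $\psi(\ell)=\omega(Z(\ell-\ell_1))\,\ell/\ell_1$.

Every derivative of $\mu_n$ is $O(X)$ near $L$, by the first bound of Lemma 10. Taylor's formula therefore gives
$$\int\psi(\ell)\mu_n(\ell)\frac{d\ell}\ell=\frac{\mu_n(\ell_1)+O_\epsilon(1)}{Z\ell_1}.$$
The sum over geodesics is $O_\epsilon(PL^4)$ by (11). Since $P\gg1$, we get $\mu_n(\ell_1)\ll_\epsilon PX^{3\epsilon}$. Now take $Z=L(1+P^{1/4})$ in (19) and rename $\epsilon$. ∎

**Proof of Theorem 3.** Here $k=12$, $m_\infty=1$ and $\beta=6$. We may assume that $X$ is large. For $N>X^{1/2}$ both bounds follow from $\pi_n(X)\ll P\le1$.

*The range $N\le X^{2/5}$.* We use Bruggeman's theorem [Br] that the powers of the eta multiplier on the modular group have no small eigenvalues other than those coming from powers of the eta function. In our notation, for $|\theta|\le\frac12$, the only parameter $s_l(\theta)>\frac12$ is $1-6|\theta|$. It is simple and occurs for $|\theta|<\frac1{12}$. Thus
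$$\mu_n(\ell)=\int_{-1/12}^{1/12}\big(e^{(1-6|\theta|)\ell}+e^{6|\theta|\ell}-2e^{\ell/2}\big)e(-n\theta)\,d\theta.$$
Extend the bracket by zero to $\mathbb R$. It then differs from $e^{(1-6|\theta|)\ell}$ by a function whose $L^1$ norm and total variation are $O(e^{\ell/2})$. Hence, for $\ell\ge\log2$,
$$\frac{\mu_n(\ell)}\ell=\frac\kappa\pi\frac{e^\ell}{n^2+\kappa^2\ell^2}+O\Big(\frac{e^{\ell/2}}{\ell(1+N)}\Big).$$
By (19),
$$\pi_n(X)-I_n(X)\ll(ZL+L^4)P^{1/2}+P/Z.$$
In this range $P\gg X^{1/5}$, so we may take $Z=P^{1/4}L^{-1/2}$. The error is then $O(P^{3/4}\log^{1/2}P)$.

*The range $X^{1/4}\le N\le X^{1/2}$.* Apply Proposition 9 with $B=\epsilon_0N$. The cosets correspond to pairs $(c,d\bmod c)$ with $(c,d)=1$, and all are admissible. Dedekind's transformation formula [RG] gives $D=-12s(d,c)-3$, where
$$s(d,c)=\frac1{4c}\sum_{j=1}^{c-1}\cot\frac{\pi j}c\cot\frac{\pi jd}c.$$
For $0<j<c$ we have $\sum_{(d,c)=1}|\cot(\pi jd/c)|\ll c\log2c$. Therefore
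$$\sum_{\substack{d\bmod c\\(d,c)=1}}(1+|D|)\ll c\log^22c.\tag{20}$$

When $H\le B$, the second condition in (12) forces $c\ll R$. It differs from the condition $c\le R$ only if $|c-R|\ll R(1+|D|)/N$. By (20), for each $c\ll R$ this happens for
$$O\Big(\min\Big(R,\frac{R^2L^2}{N|c-R|}\Big)\Big)$$
values of $d$. Sum over $c$, and remove the condition $H\le B$ by Lemma 8. With $\varphi$ denoting Euler's function, we obtain
$$\pi_n(X)=\sum_{c\le R}\varphi(c)+O\Big(R\,\mathbf 1_{\operatorname{dist}(R,\mathbb Z)<1/4}+\frac{R^2L^4}N\Big).\tag{21}$$
Now $\sum_{c\le R}\varphi(c)=3R^2/\pi^2+O(R\log2R)$ and $I_n(X)=3R^2/\pi^2+O(R^2L^2/N^2)$. Hence
$$\pi_n(X)-I_n(X)\ll R\log2R+R^2L^4/N.$$
Since $R\le N$ and $P\asymp R^2$, this is $O(P^{1/2}L^4)$. For $N\ge X^{2/5}$ it is $O(R\log2R)$, which completes the proof of the first bound.

Finally, take a large integer $c_0$ and $n=c_0^5$. Let $X$ vary so that $R$ runs through $[c_0+\frac14,c_0+\frac34]$. By (21), $\pi_n(X)$ changes by $O(1)$, while $I_n(X)$ changes by $\asymp R\asymp P^{1/2}$. So the exponent $\frac12$ cannot be lowered. ∎
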